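\documentclass[12pt]{amsart}

\usepackage[english]{babel}
\usepackage{mathrsfs,amssymb,mathtools}
\usepackage[colorlinks, citecolor = blue]{hyperref}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{leftmargin=28pt}
\usepackage[a4paper,left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\CZ}{{\mathcal Z}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\av}[1]{\langle #1\rangle}
\let \la=\lambda
\let \La=\Lambda
\let \o=\omega
\let \a=\alpha
\let \f=\varphi
\let \O=\Omega
\let \e=\varepsilon

\allowdisplaybreaks

\begin{document}
\title[Products of Calder\'on--Zygmund operators]
{Optimal kernel regularity for products of Calder\'on--Zygmund operators}
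\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much kernel regularity is needed in the algebra theorem for
Calder\'on--Zygmund operators with $T(1)=T^*(1)=0$. The Dini condition, which
suffices for a single operator, is not enough. All finite products are again
Dini-continuous Calder\'on--Zygmund operators, or equivalently admit sparse
domination, exactly under the $\log^2$-Dini condition. They are of weak type
$(1,1)$, or equivalently satisfy a pointwise Sobolev-type inequality, exactly
under the $\log$-Dini condition.

For every Dini modulus we also find the exact order of the $L^p$ norms of
products of $k$ operators, and the sharp $A_2$ bound for products of two.
Every $A_2$ exponent in $[1,2)$ occurs.
\end{abstract}

\maketitle

\section{Introduction}

Let $T_1$ and $T_2$ be Calder\'on--Zygmund operators on $\R^n$. Their product
need not be of weak type $(1,1)$; see \cite{Hu18} for the $L\log L$ estimate
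that holds instead. A classical theorem of Coifman and Meyer
\cite[Ch.~8]{MC97} says that cancellation repairs this. If the kernels are
H\"older continuous and $T_1(1)=T_2^*(1)=0$, then $T_1T_2$ is again a
Calder\'on--Zygmund operator. In particular, the operators with
$T(1)=T^*(1)=0$ form an algebra.

In the other basic theorems of the subject, H\"older continuity has by now been
replaced by the Dini condition. For sparse domination and the $A_2$ theorem
of Hyt\"onen \cite{Hy12} this was done by Lacey \cite{La17}, and for the $T(1)$
theorem, very recently, by Li \cite{Li26}. The same is true of the estimate
\begin{equation}\label{osc}
|Tf(x)|\lesssim\sum_{Q\in{\mathcal S}}\O(f;Q)\chi_Q(x),\qquad
\O(f;Q):=\av{|f-\av f_Q|}_Q,
\end{equation}
for operators with $T(1)=0$. Here $\av f_Q$ is the average of $f$ over $Q$, and
${\mathcal S}$ is a sparse family depending on $f$: its cubes contain pairwise
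disjoint subsets $E_Q$ with $|E_Q|\gtrsim|Q|$. Benea and Bernicot \cite{BB18}
introduced \eqref{osc} and used it to study compositions. Lerner \cite{Le26}
observed that their argument needs a $\log^2$-Dini condition, and he proved
\eqref{osc} under the Dini condition alone.

It is natural to expect the algebra theorem to follow the same pattern. We show
that it does not, and we find the conditions that it requires.

Let $\o$ be a concave non-decreasing function on $[0,\infty)$ with $\o(0)=0$ and
$\o=1$ on $[1,\infty)$. Concavity is no restriction, since every modulus of
continuity is comparable to a concave one. We call $\o$ \emph{$\log^s$-Dini} if
$$
\int_0^1\o(t)\log^s\frac1t\,\frac{dt}t<\infty .
$$
The Dini condition, $s=0$, is assumed throughout. An $L^2$ bounded operator $T$
is an \emph{$\o$-Calder\'on--Zygmund operator} if, off the support of $f$, the
function $Tf$ is given by a kernel $K$ such that $|K(x,y)|\le C|x-y|^{-n}$ and
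\begin{equation}\label{smooth}
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le
C\,\o\Big(\frac{|x-x'|}{|x-y|}\Big)\frac1{|x-y|^n}
\end{equation}
for $|x-x'|\le|x-y|/2$. Let $\|T\|_\o$ be the least such $C$ that also bounds
$\|T\|_{L^2}$. Denote by $\CZ_\o$ the class of these operators with
$T(1)=T^*(1)=0$. It contains the identity and the Riesz transforms $R_j$.

We begin with the optimal form of the algebra theorem.

\begin{theorem}\label{alg}
The following statements are equivalent.
\begin{enumerate}[(i)]
\item $\o$ is $\log^2$-Dini.
\item Every finite product of operators from $\CZ_\o$ belongs to
$\CZ_{\widetilde\o}$ for some Dini modulus $\widetilde\o$.
\item Every finite product of operators from $\CZ_\o$ satisfies \eqref{osc} for
all bounded compactly supported $f$.
\item For every $T\in\CZ_\o$ there is a constant $C_T$ such that, for all
bounded compactly supported $f$ and $g$,
$$
|\av{R_1TR_1f,g}|\le C_T\sup_{{\mathcal S}\ \mathrm{sparse}}\ 
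\sum_{Q\in{\mathcal S}}\av{|f|}_Q\av{|g|}_Q|Q| .
$$
\end{enumerate}
\end{theorem}

Thus the condition that was removed in \cite{Le26} for one operator is
necessary for three, and it is sufficient for any number.

One logarithm can be saved if there are only two factors, or if we ask for less
than sparse domination. This applies in particular to the Sobolev-type inequality
\begin{equation}\label{sob}
|Tf(x)|\lesssim I_1(|\nabla f|)(x)\quad\text{a.e.},\qquad f\in C_c^1(\R^n),
\end{equation}
where $I_1$ is the Riesz potential. It was studied by Hoang, Moen and P\'erez
\cite{HMP25}, and it holds for a single operator from $\CZ_\o$ by \cite{Le26}.

\begin{theorem}\label{weak}
The following statements are equivalent.
\begin{enumerate}[(i)]
\item $\o$ is $\log$-Dini.
\item The product of any two operators from $\CZ_\o$ is an
$\widetilde\o$-Calder\'on--Zygmund operator for some Dini modulus $\widetilde\o$.
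\item Every finite product of operators from $\CZ_\o$ is of weak type $(1,1)$.
\item $TR_1$ is of weak type $(1,1)$ for every $T\in\CZ_\o$.
\end{enumerate}
If $n\ge2$, they are also equivalent to the validity of \eqref{sob} for every
finite product of operators from $\CZ_\o$.
\end{theorem}

Below the $\log$-Dini condition the loss can be measured exactly. Set
$$
\La(p):=\int_0^1\o(t)\min\Big(p,\log\frac1t\Big)\frac{dt}t,\qquad p\ge1 .
$$
We have $1\lesssim\La(p)\lesssim p$, and $\La$ is bounded precisely when $\o$ is
$\log$-Dini. In the next two theorems the operators range over the unit ball
$\{T\in\CZ_\o:\|T\|_\o\le1\}$, and the constants depend only on $n$ and $\o$.

\begin{theorem}\label{lp}
For all $k\ge1$ and $2\le p<\infty$,
$$
C^{-k}p\,\La(p)^{\lfloor\frac{k-1}2\rfloor}\le
\sup_{T_1,\dots,T_k}\|T_1\cdots T_k\|_{L^p}\le
C^{k}p\,\La(p)^{\lfloor\frac{k-1}2\rfloor}.
$$
The supremum of the spectral radii of the operators $T$ on $L^p$ is comparable
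to $\La(p)^{1/2}$.
\end{theorem}

By duality the same holds on $L^{p'}$. In particular, the trivial bound
$C^kp^k$ can always be replaced by $C^kp^{\lceil k/2\rceil}$.

\begin{theorem}\label{a2}
For all $A\ge1$,
$$
\sup_{T_1,T_2}\ \sup_{[w]_{A_2}\le A}\|T_1T_2\|_{L^2(w)}\simeq A\,\La(A).
$$
\end{theorem}

So the linear $A_2$ bound for two factors holds exactly under the $\log$-Dini
condition. If $\o(t)\simeq\log^{-1-\delta}(e/t)$ with $0<\delta<1$, then
$\La(p)\simeq p^{1-\delta}$ and the sharp $A_2$ exponent is $2-\delta$. Hence no
exponent below the trivial one, $2$, works for the whole Dini class. We do not
determine the sharp $A_2$ bound for three or more factors when $\o$ is not
$\log^2$-Dini.

The upper bounds rest on an oscillation estimate, Proposition~\ref{key}, whose
proof adapts the way constants are subtracted in \cite{Le26}. For
Theorem~\ref{alg} we follow \cite{MC97} in passing to wavelet matrices, but we
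replace almost diagonal matrices by a class that loses no further regularity
under composition. The lower bounds come from two explicit examples, one
dilation invariant and the other periodic.

Section 2 contains the oscillation estimate and the two examples.
Theorems~\ref{alg} and \ref{weak} are proved in Section 3, and
Theorems~\ref{lp} and \ref{a2} in Section 4.

\section{Preliminaries}

\subsection{Calder\'on--Zygmund operators}
All operators are real, and $T^*$ is the transpose of $T$. Implicit constants
depend only on $n$, $\o$ and the exponent $r$ introduced below. Operators from
$\CZ_\o$ are of weak type $(1,1)$ and preserve the space
$X:=\bigcap_{1<q<\infty}L^q$. Unless stated otherwise, functions on $\R^n$ are
taken from $X$.

Set
$$
\o_j:=\o(2^{-j}),\qquad \tau(t):=\sum_{m\ge0}\o(2^{-m}t),\qquad
\tau_j:=\tau(2^{-j})=\sum_{i\ge j}\o_i .
$$
By concavity, $\o$ is subadditive, $\o(t)\ge\min(t,1)$, and
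$\o(\la t)\le\la\o(t)$ for $\la\ge1$. Hence
$\tau(t)\simeq\int_0^t\o(s)\frac{ds}s$ for $t\le1$, and
\begin{equation}\label{lam}
\La(p)\simeq\sum_{j\ge0}\min(j+1,p)\,\o_j\simeq\sum_{0\le j\le p}\tau_j .
\end{equation}

Fix a smooth radial function $0\le\theta\le1$ that equals $1$ for $|x|\le1$ and
$0$ for $|x|\ge2$, and put $\theta_R:=\theta(\cdot/R)$. The condition $T(1)=0$
means that $\av{T\theta_R,\f}\to0$ as $R\to\infty$ for every $\f\in C_c^\infty$
with integral zero.

Let $B$ be a ball with center $x_B$. Split $\theta_R$ along $2B$, test against
$\f$ supported in $B$, and let $R\to\infty$, as in \cite[Prop.~2.3]{Le26}. This
shows that for $T\in\CZ_\o$ the function
$$
T\chi_{2B}(x)+\int_{\R^n\setminus2B}\big(K(x,y)-K(x_B,y)\big)dy
$$
is constant a.e.\ on $B$. The integral is bounded by $C\|T\|_\o$, so the $L^2$
bound for $T$ gives
\begin{equation}\label{chi}
\|T\chi_{2B}\|_{L^\infty(B)}\lesssim\|T\|_\o .
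\end{equation}
Moreover, for every constant $c$ there is a constant $c'$ such that a.e.\ on $B$,
\begin{equation}\label{split}
Tu(x)=T\big((u-c)\chi_{2B}\big)(x)+
\int_{\R^n\setminus2B}\big(K(x,y)-K(x_B,y)\big)(u(y)-c)\,dy+c'.
\end{equation}

We will use \eqref{osc} in the following form.

\begin{theorem}[{\cite[Theorem 1.1]{Le26}}]\label{lerner}
Let $T\in\CZ_\o$. For every compactly supported $f\in L^1$ there is a sparse
family ${\mathcal S}$ for which \eqref{osc} holds a.e., with a constant at most
$C\|T\|_\o$. The sparseness constant depends only on $n$.
\end{theorem}

\subsection{An oscillation estimate}
Fix $1<r<\infty$. Write $\av u_{r,B}:=\av{|u|^r}_B^{1/r}$ and
$M_ru:=(M|u|^r)^{1/r}$, where $M$ is the Hardy--Littlewood maximal operator. Define
$$
\O_r(u;B):=\av{u-\av u_B}_{r,B},\qquad
N_r(u;B):=\sum_{j\ge0}\o_j\av{u-\av u_B}_{r,2^jB}.
$$
Telescoping gives $\av{u-\av u_B}_{r,2^jB}\lesssim\sum_{l=0}^j\O_r(u;2^lB)$.
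Therefore
\begin{equation}\label{tail}
\O_r(u;2B)\lesssim N_r(u;B)\lesssim\sum_{l\ge0}\tau_l\,\O_r(u;2^lB).
\end{equation}

\begin{prop}\label{key}
Let $T\in\CZ_\o$ with $\|T\|_\o\le1$. For every ball $B$ and every $i\ge0$,
\begin{equation}\label{keyb}
\av{Tu-\av{Tu}_{2^{-i}B}}_{r,B}\lesssim N_r(u;B)+\sum_{l=0}^i\O_r(u;2^{-l}B).
\end{equation}
In particular,
\begin{equation}\label{keya}
\O_r(Tu;B)\lesssim N_r(u;B),
\end{equation}
and, if the center $x$ of $B$ is a Lebesgue point of $Tu$, then
\begin{equation}\label{keyc}
|Tu(x)-\av{Tu}_B|\lesssim N_r(u;B)+\sum_{l\ge0}\O_r(u;2^{-l}B).
\end{equation}
\end{prop}

\begin{proof}
Set $B_l:=2^{-l}B$, $c_l:=\av u_{2B_l}$ and
$F_l:=T\big((u-c_l)\chi_{2B_l}\big)$. By \eqref{split} and \eqref{smooth}, the
function $Tu-F_0$ differs from a constant on $B$ by at most $CN_r(u;B)$. Since
$T$ is bounded on $L^r$,
$$
\av{F_l}_{r,B_l}\lesssim\O_r(u;2B_l).
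$$
So it remains to estimate $\av{F_0}_{B_i}$. We have
$$
F_l-F_{l+1}=T\big((u-c_l)\chi_{2B_l\setminus2B_{l+1}}\big)
+(c_{l+1}-c_l)\,T\chi_{2B_{l+1}} .
$$
On $B_{l+1}$ both terms are bounded by $C\O_r(u;2B_l)$, the first by the size
condition and the second by \eqref{chi}. Hence
$$
|\av{F_0}_{B_i}|\le|\av{F_i}_{B_i}|+\sum_{l<i}\|F_l-F_{l+1}\|_{L^\infty(B_i)}
\lesssim\sum_{l=0}^i\O_r(u;2B_l).
$$
Together with \eqref{tail}, this proves \eqref{keyb}. The other two estimates
are the cases $i=0$ and $i\to\infty$.
\end{proof}

\subsection{Wavelets and weights}
Fix an orthonormal basis $\{\psi_I\}$ of compactly supported $C^1$ wavelets
\cite{D88}. It is indexed by the dyadic cubes $I$, with $2^n-1$ functions for
each cube; we suppress this extra index. Each $\psi_I$ has integral zero and is
supported in $c_0I$.

Let $W_j$ be the orthogonal projection onto the span of the $\psi_I$ with side
length $\ell(I)=2^j$. For a suitable $c_1$, its kernel $W_j(x,y)$ vanishes when
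$|x-y|>c_12^j/10$. It has integral zero in each variable, and
$|W_j|+2^j|\nabla W_j|\lesssim2^{-jn}$.

Recall that $[w]_{A_2}:=\sup_Q\av w_Q\av{w^{-1}}_Q$. We need Buckley's bound
$\|M\|_{L^2(w)}\lesssim[w]_{A_2}$ \cite{Bu93} and the estimate
\begin{equation}\label{spw}
\sum_{Q\in{\mathcal S}}\av{|f|}_Q\av{|g|}_Q|Q|\lesssim
[w]_{A_2}\|f\|_{L^2(w)}\|g\|_{L^2(w^{-1})}
\end{equation}
for sparse families ${\mathcal S}$; see, e.g., \cite{LN19}.

\subsection{A dilation invariant example}
Choose continuous functions $\beta$ and $\gamma$ on $[0,\infty)$ that vanish on
$[1/2,\infty)$ and have the following properties. The function $\beta$ equals
$\o$ on $[0,1/4]$ and is Lipschitz on $[1/4,\infty)$. The function $\gamma$ is
smooth and equals $1$ on $[0,1/4]$. Finally,
$$
\int_0^\infty\beta(t)\frac{dt}t=0=\int_0^\infty\gamma(t)t^{n-1}dt .
$$
With $e(x):=x_1/|x|$, define
$$
Uf(x):=e(x)\int\beta\Big(\frac{|x|}{|y|}\Big)f(y)\frac{dy}{|y|^n},\qquad
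Vf(x):=\int\gamma\Big(\frac{|x|}{|y|}\Big)e(y)f(y)\frac{dy}{|y|^n}.
$$
Write $(\beta\star F)(\rho):=\int_0^\infty\beta(t)F(\rho/t)\frac{dt}t$, and
identify $F$ with the radial function $F(|x|)$. With $\sigma$ the area of the
unit sphere, polar coordinates give
\begin{equation}\label{mellin}
UF=\sigma e\cdot(\beta\star F),\qquad V(eF)=\frac\sigma n\,\gamma\star F,\qquad
U(eF)=VF=0 .
\end{equation}

\begin{prop}\label{uv}
The operators $U$ and $V$ belong to $\CZ_\o$.
\end{prop}

\begin{proof}
Both kernels are homogeneous of degree $-n$ on $\R^{2n}\setminus\{0\}$ and
vanish for $|x|>|y|/2$. So both operators are bounded on $L^2$ by Hardy's
inequality. For the kernel estimates it suffices to check that the kernels have
modulus of continuity $C\o$ on compact subsets of $\R^{2n}\setminus\{0\}$. This
is clear for $V$. For $U$ it follows from the subadditivity of $\o$ and from
$$
\o(|x|)\,|e(x)-e(x')|\le2\o(|x|)\min\Big(1,\frac{|x-x'|}{|x|}\Big)\le2\o(|x-x'|).
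$$

Since $e$ is odd, $V\theta_R=U^*\theta_R=0$. By the choice of $\gamma$, we have
$V^*\theta_R(y)=0$ for $|y|<R$. By \eqref{mellin} and the choice of $\beta$, the
functions $U\theta_R$ are uniformly bounded and tend to $0$ a.e.
\end{proof}

\subsection{A periodic example}
For $m\ge0$ and $s,t\in\R$, set
$$
\kappa_m(s,t):=\sgn(\cos2\pi s\cos2\pi t)\,
\o\big(2^{-m}\min(|\cos2\pi s|,|\cos2\pi t|)\big).
$$
Then $|\kappa_m|\le\o_m$. In each variable, $\kappa_m$ is $1$-periodic, has mean
zero, and has modulus of continuity $C\o(2^{-m}\cdot)$.

Let $\phi$ be the convolution of $\chi_{[0,1]^n}$ with a $C_c^\infty$ function
of integral $1$, and let $\phi_m:=2^{-mn}\phi(2^{-m}\cdot)$. For every
$1$-periodic $F$ we have $\int\phi_m(x-y)F(y_1)\,dy=\int_0^1F$. Define
\begin{equation}\label{defP}
Pf(x):=\sum_{m\ge0}\int\phi_m(x-y)\kappa_m(x_1,y_1)f(y)\,dy .
\end{equation}

The kernel of the $m$-th term \emph{lives at scale} $\delta=2^m$. By this we mean
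that it is supported in $\{|x-y|\lesssim\delta\}$, is bounded by $C\delta^{-n}$,
and has modulus of continuity $C\delta^{-n}\o(\cdot/\delta)$ in each variable. A
sum of kernels living at distinct dyadic scales satisfies the size condition and
\eqref{smooth}, because only the scales $\delta\gtrsim|x-y|$ contribute.

The kernel of $P$ is also bounded by $k(x-y)$, where
$k:=\sum_m\o_m|\phi_m|\in L^1$, and $P1=P^*1=0$ pointwise. Hence $P\in\CZ_\o$.
On $1$-periodic functions of $x_1$ it acts as the operator $\bP$ on $\T=\R/\Z$
with the bounded kernel
$$
\kappa(s,t):=\sgn(\cos2\pi s\cos2\pi t)\,
\tau\big(\min(|\cos2\pi s|,|\cos2\pi t|)\big).
$$

Let $\bH$ be the conjugate function operator on $\T$. Fix $\eta\in C_c^\infty(\R^n)$
equal to $1$ on the unit ball, and put $F^\e(x):=F(x_1)\eta(\e x)$ for
$F\in L^2(\T)$. The next statement is a transference argument in the spirit of
de Leeuw \cite{dL65}.

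\begin{prop}\label{trans}
Let $T$ be an integral operator whose kernel is bounded by $k(x-y)$ for some
$k\in L^1$. Suppose that $T1=0$ and that $T$ acts on $1$-periodic functions of
$x_1$ as an operator ${\mathbf T}$ on $\T$. Then for $F,G\in L^2(\T)$, as $\e\to0$,
\begin{equation}\label{tr1}
\|TR_1F^\e-({\mathbf T}\bH F)^\e\|_{L^2}=o(\e^{-n/2}),
\end{equation}
and
\begin{equation}\label{tr2}
\e^n\av{PR_1F^\e,R_1G^\e}\to\|\eta\|_{L^2}^2\av{\bP\bH F,\bH G}.
\end{equation}
\end{prop}

\begin{proof}
Since $\e^{n/2}\|F^\e\|_{L^2}\to\|\eta\|_{L^2}\|F\|_{L^2(\T)}$, we may assume
that $F$ and $G$ are trigonometric polynomials. The symbol of $R_1$ is
continuous away from the origin, so by Plancherel's theorem,
$$
R_1F^\e=(\bH F)^\e+\widehat F(0)(R_1\eta)(\e\,\cdot)+o(\e^{-n/2})
\quad\text{in }L^2 .
$$
For a bounded periodic function $\Psi$ of $x_1$ and any $\zeta\in L^2$,
$$
\big\|T\big(\Psi\,\zeta(\e\,\cdot)\big)-({\mathbf T}\Psi)\zeta(\e\,\cdot)\big\|_{L^2}
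\le\e^{-n/2}\|\Psi\|_\infty\int k(z)\|\zeta(\cdot-\e z)-\zeta\|_{L^2}\,dz,
$$
which is $o(\e^{-n/2})$. As ${\mathbf T}1=0$, we obtain \eqref{tr1}. To get
\eqref{tr2}, use the same expansion for $R_1G^\e$. The term with $\widehat G(0)$
does not contribute in the limit, because $\bP\bH F$ has mean zero.
\end{proof}

For an integer $d\ge3$, let $F_d^\pm$ be the Poisson kernel of radius
$\rho=1-2^{-d}$ centered at $\pm1/4$. Thus, with $u=t\mp1/4$,
$$
F_d^\pm(t)=\frac{1-\rho^2}{1-2\rho\cos2\pi u+\rho^2},\qquad
\bH F_d^\pm(t)=\frac{2\rho\sin2\pi u}{1-2\rho\cos2\pi u+\rho^2}.
$$
The function $\bH F_d^\pm$ has the sign of $\mp\cos2\pi t$. For
$2^{-d}\le|u|\le1/4$ we have $|\bH F_d^\pm(t)|\simeq1/|u|$ and
$|\cos2\pi t|\simeq|u|$. Consequently, in the next two estimates the integrands
have constant sign. First, with $J:=[3/8,5/8)$,
\begin{equation}\label{one}
\bP\bH F_d^+(s)\gtrsim\int_{2^{-d}}^{1/4}\tau(u)\frac{du}u\simeq\La(d)
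\qquad(s\in J).
\end{equation}
Second,
\begin{equation}\label{two}
|\av{\bP\bH F_d^+,\bH F_d^-}|\gtrsim
\int_{2^{-d}}^{1/4}\int_{2^{-d}}^{1/4}\tau(\min(u,v))\frac{du\,dv}{uv}.
\end{equation}
By Fubini's theorem, the last expression stays bounded as $d\to\infty$ only if
$\o$ is $\log^2$-Dini.

\section{Proof of Theorems \ref{alg} and \ref{weak}}
In the positive parts of both proofs, $S=T_1\cdots T_k$, where $T_m\in\CZ_\o$
and $\|T_m\|_\o\le1$.

\begin{proof}[Proof of Theorem \ref{alg}]
Theorem \ref{lerner} gives (ii)$\Rightarrow$(iii), and (iii)$\Rightarrow$(iv) is
obvious.

\smallskip
(i)$\Rightarrow$(ii). Set $\Phi_m(z):=2^{-mn}\chi_{\{|z|\le c_12^m\}}$, and note that
\begin{equation}\label{conv}
\Phi_m*\Phi_{m'}\lesssim\Phi_{\max(m,m')+1}.
\end{equation}
Let $\a$ be a non-negative function on pairs of non-negative integers. We say
that an $L^2$ bounded operator $Y$ has \emph{profile} $\a$ if the kernels
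$Y_{ij}$ of $W_iYW_j$ satisfy
$$
|Y_{ij}(x,y)|\le\sum_{m\ge\max(i,j)}\a(m-i,m-j)\,\Phi_m(x-y)\qquad(i,j\in\Z).
$$
Put $\|\a\|:=\sum_{a,b}(1+a+b)\,\a(a,b)$.

\emph{Step 1. If $T\in\CZ_\o$ and $\|T\|_\o\le1$, then $T$ has a profile with
$\|\a\|\lesssim1$.} By symmetry we may assume that $i\le j$. We have
$T_{ij}(x,y)=\av{T\psi,\f}$, where $\f:=W_i(x,\cdot)$ and $\psi:=W_j(\cdot,y)$.

Suppose that $|x-y|>c_12^j$, and let $m>j$ be the least integer with
$|x-y|\le c_12^m$. The cancellation of $\f$ and \eqref{smooth} give
$|T_{ij}(x,y)|\lesssim\o_{m-i}\,2^{-mn}$.

Suppose that $|x-y|\le c_12^j$. Put $a:=j-i$ and $B:=B(x,c_12^i)$. By the
cancellation of $\f$ and \eqref{keya},
$$
|T_{ij}(x,y)|\lesssim N_2(\psi;B)\lesssim2^{-jn}\sum_{l\ge0}\o_l\min(1,2^{l-a})
\le2^{-jn}\big((a+1)\o_a+\tau_a\big).
$$
So we can take $\a(a,b)=C\o_{\max(a,b)}$ for $ab\ne0$, and
$\a(a,0)=\a(0,a)=C((a+1)\o_a+\tau_a)$. Then
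$\|\a\|\lesssim\sum_j(1+j)^2\o_j$, which is finite by (i).

\emph{Step 2. If $Y$ and $Y'$ have profiles $\a$ and $\a'$, then $YY'$ has a
profile of norm at most $C\|\a\|\|\a'\|$.} Since $W_l$ are projections that sum
to the identity,
$$
(YY')_{ij}(x,y)=\sum_l\int Y_{il}(x,z)Y'_{lj}(z,y)\,dz .
$$
By \eqref{conv}, this is bounded by
$$
C\sum_{l,m,m'}\a(a,b)\,\a'(a',b')\,\Phi_{m''}(x-y),
$$
where $(a,b)=(m-i,m-l)$, $(a',b')=(m'-l,m'-j)$ and $m''=\max(m,m')+1$. For fixed
$i$ and $j$, the quadruple $(a,b,a',b')$ determines $(l,m,m')$. Since
$m'-m=a'-b$, the pair $(m''-i,m''-j)$ equals
$$
(a'',b''):=\big(1+a+(a'-b)_+,\ 1+b'+(b-a')_+\big).
$$
Hence $YY'$ has profile $C\a''$, where $\a''$ is the image of the measure
$\a\otimes\a'$ under the map $(a,b,a',b')\mapsto(a'',b'')$. It remains to note
that
$$
1+a''+b''\le3(1+a+b)(1+a'+b').
$$

\emph{Step 3. Reconstruction of the kernel.} By Steps 1 and 2, the operator $S$
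has a profile with $\|\a\|\le C^k$. We have
$$
\sum_{i,j}|S_{ij}(x,y)|\le\sum_{a,b}\a(a,b)\sum_m\Phi_m(x-y)
\lesssim\frac{\|\a\|}{|x-y|^n}.
$$
By dominated convergence, $K:=\sum_{i,j}S_{ij}$ is the kernel of $S$ off the
diagonal.

Next, $S_{ij}(x,y)=\int W_i(x,z)S_{ij}(z,y)\,dz$. By \eqref{conv}, it follows that
$|S_{ij}(x,y)-S_{ij}(x',y)|$ is at most
$$
C\min(1,2^{-i}|x-x'|)\sum_m\a(m-i,m-j)
\big(\Phi_{m+1}(x-y)+\Phi_{m+1}(x'-y)\big).
$$
If $|x-x'|\le|x-y|/2$, then only the terms with $2^m\gtrsim|x-y|$ occur, and in
these terms $2^{-i}\lesssim2^{m-i}/|x-y|$. The second variable is treated in the
same way. Summing over $i$ and $j$, we obtain \eqref{smooth} with the modulus
$$
\widetilde\o(t):=\sum_{a,b}\a(a,b)\min(1,2^{\max(a,b)}t),\qquad
\int_0^1\widetilde\o(t)\frac{dt}t\lesssim\|\a\| .
$$

Finally, let $\f\in C_c^\infty$ have integral zero. Then
$\sum_j\|W_j\f\|_{L^1}<\infty$, while
$\sum_i\|W_iSW_j\|_{L^1\to L^1}\lesssim\|\a\|$ for every $j$. So the series
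$S\f=\sum_{i,j}W_iSW_j\f$ converges in $L^1$, and its terms have integral zero.
Therefore $\av{S^*\theta_R,\f}=\int\theta_RS\f\to0$, that is, $S^*(1)=0$. In the
same way $S(1)=0$. This proves (ii).

\smallskip
(iv)$\Rightarrow$(i). We apply (iv) to the operator $P$ and the functions
$f:=(F_d^+)^\e$ and $g:=(F_d^-)^\e$, where $\e<1$.

For every interval $I$ we have $\av{F_d^+}_I\av{F_d^-}_I\lesssim1$. Indeed, if
$|I|\ge1/8$, then both averages are bounded. Otherwise $I$ lies at distance at
least $1/8$ from one of the sets $\pm1/4+\Z$. Then one of the two functions is
$O(2^{-d})$ on $I$, and the other is $O(2^d)$. Since also
$\|f\|_{L^1}+\|g\|_{L^1}\lesssim\e^{-n}$, every sparse form satisfies
$$
\sum_{Q\in{\mathcal S}}\av{|f|}_Q\av{|g|}_Q|Q|\lesssim
\int\sup_{Q\ni x}\av{|f|}_Q\av{|g|}_Q\,dx
\lesssim\int\frac{dx}{(1+\e|x|)^{2n}}\lesssim\e^{-n}.
$$
Let $\e\to0$ and use \eqref{tr2} together with $R_1^*=-R_1$. We find that the
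left-hand side of \eqref{two} is bounded uniformly in $d$. Hence $\o$ is
$\log^2$-Dini.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
Each of (ii) and (iii) implies (iv).

\smallskip
(iv)$\Rightarrow$(i). Let $f:=(F_d^+)^\e$, so that $\|f\|_{L^1}\lesssim\e^{-n}$.
By \eqref{tr1} and \eqref{one}, for small $\e$ we have $|PR_1f|\gtrsim\La(d)$ on
a set of measure at least $c\e^{-n}$. If $PR_1$ is of weak type $(1,1)$, it
follows that $\La$ is bounded.

\smallskip
(i)$\Rightarrow$(ii). We show that $T_1T_2$ has a kernel with modulus
$\tau(\sqrt t)$. This is a Dini modulus when $\o$ is $\log$-Dini. By translation
and dilation invariance, it suffices to find and estimate the kernel on
$B(x_0,1/8)\times B(y_0,1/8)$, where $|x_0-y_0|=1$.

Take $\zeta\in C_c^\infty(B(x_0,1/2))$ equal to $1$ on $B(x_0,1/4)$. Let $K_1$
and $K_2$ be the kernels of $T_1$ and $T_2$, and set
$$
\f_y:=\zeta K_2(\cdot,y),\qquad\psi_x:=(1-\zeta)K_1(x,\cdot).
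$$
From the identity
$\av{T_1T_2f,g}=\av{T_1(\zeta T_2f),g}+\av{T_2f,(1-\zeta)T_1^*g}$ we see that
the kernel is
$$
K(x,y)=T_1\f_y(x)+T_2^*\psi_x(y).
$$

For $j\ge0$, consider functions $u$ such that
\begin{equation}\label{test}
|u(z)|\lesssim\o_j(1+|z-x_0|)^{-n},\qquad|u(z)-u(z')|\lesssim\o(|z-z'|).
\end{equation}
The functions $\f_y$ and $\psi_x$ satisfy \eqref{test} with $j=0$. The
differences $\f_y-\f_{y'}$ and $\psi_x-\psi_{x'}$ satisfy it whenever $|y-y'|$
and $|x-x'|$ are at most $2^{-j}$. Let $T$ be $T_1$ or $T_2^*$. Applying
\eqref{keyc} to balls of radius $1$, we obtain
\begin{equation}\label{sup}
\|Tu\|_{L^\infty}\lesssim\|u\|_{L^2}+\|u\|_{L^\infty}+\sum_{l\ge0}\min(\o_j,\o_l)
\lesssim\tau_{\lfloor j/2\rfloor}.
\end{equation}

Now let $u$ be $\f_y$ or $\psi_x$, and let $B$ be any ball of radius $2^{-j}$. Then
$$
N_2(u;B)+\sum_{l\ge0}\O_2(u;2^{-l}B)\lesssim
\sum_{i=0}^j\o_i\o_{j-i}+\tau_j\lesssim\tau_{\lfloor j/2\rfloor}.
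$$
By \eqref{keya} and \eqref{keyc}, the function $Tu$ has a continuous
representative, and $|Tu(z)-Tu(z')|\lesssim\tau_{\lfloor j/2\rfloor}$ for
$|z-z'|\le2^{-j}$. Together with \eqref{sup}, this shows that $K$ is bounded and
has modulus $C\tau(\sqrt t)$ in each variable.

\smallskip
(i)$\Rightarrow$(iii). Let $r=3/2$, and let $h$ be bounded and compactly
supported. Put $h_0:=h$ and $h_m:=T_m^*h_{m-1}$, so that $h_k=S^*h$. We claim
that if $h$ vanishes on $2B$, then
\begin{equation}\label{local}
\|S^*h\|_{L^\infty(B)}\le C^k\sum_{m=0}^k\inf_BM_rh_m .
\end{equation}

Let $\rho$ be the radius of $B$. Fix $x\in B$, put $B_j:=B(x,2^{-j}\rho)$, and set
$$
v(u):=\sum_{j\ge0}\O_r(u;B_j),\qquad
\mu(u):=\sup_{t\ge\rho}\av u_{r,B(x,t)}\lesssim\inf_BM_ru .
$$
Telescoping only as far as $B_0$ gives
$$
\av{u-\av u_{B_j}}_{r,2^iB_j}\lesssim
\sum_{l=0}^{\min(i,j)}\O_r(u;B_{j-l})+\mu(u)\chi_{\{i>j\}} .
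$$
Hence
$$
N_r(u;B_j)\lesssim\sum_{l=0}^j\tau_l\,\O_r(u;B_{j-l})+\tau_j\,\mu(u).
$$
By (i), $\sum_l\tau_l<\infty$. So \eqref{keya} yields
$v(h_m)\lesssim v(h_{m-1})+\mu(h_{m-1})$. Since $v(h_0)=0$, and since
$|h_k(x)|\lesssim v(h_k)+\mu(h_k)$ at Lebesgue points, \eqref{local} follows.

Now let $f=g+b$, with $b=\sum_Qb_Q$, be the Calder\'on--Zygmund decomposition of
a bounded compactly supported $f$ at height $\la$. Let $B_Q$ be the ball
circumscribed about $Q$, and let $E:=\bigcup_Q2B_Q$. Then
$|E|\lesssim\|f\|_{L^1}/\la$. If $h$ vanishes on $E$, then \eqref{local} and the
$L^2$ boundedness of $M_r$ give
\begin{equation}\label{bad}
|\av{Sb,h}|\le\sum_Q\|b_Q\|_{L^1}\|S^*h\|_{L^\infty(Q)}
\le C^k\la\sum_{m=0}^k\int_{\bigcup Q}M_rh_m\le C^k\la|E|^{1/2}\|h\|_{L^2}.
\end{equation}
Thus $\|Sb\|_{L^2(\R^n\setminus E)}^2\le C^k\la\|f\|_{L^1}$. The same bound holds
for $\|Sg\|_{L^2}^2$, and Chebyshev's inequality gives (iii).

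\smallskip
It remains to consider \eqref{sob}. Let $n\ge2$ and $r=n/(n-1)$, and set
$$
{\mathcal V}u(x):=\sum_{j\in\Z}\O_r\big(u;B(x,2^j)\big).
$$
Then $|u|\lesssim{\mathcal V}u$ a.e. By the Sobolev--Poincar\'e inequality,
${\mathcal V}f\lesssim I_1(|\nabla f|)$. If (i) holds, then \eqref{keya} and
\eqref{tail} give ${\mathcal V}(T_mu)\lesssim{\mathcal V}u$. Therefore
$|Sf|\le C^kI_1(|\nabla f|)$ a.e.

Conversely, suppose that $VU$ satisfies \eqref{sob}. Then $VU\theta$ is bounded.
By \eqref{mellin}, $U\theta=\sigma eG$, where
$$
G(\rho)=\int_0^\infty\beta(t)\big(\theta(\rho/t)-1\big)\frac{dt}t .
$$
The function $G$ is bounded and vanishes for $\rho\ge1$. For $\rho\le1/4$ the
integrand vanishes unless $t<\rho$, and so
$-G(\rho)\ge\int_0^{\rho/2}\o(t)\frac{dt}t\simeq\tau(\rho)$. Using
\eqref{mellin} once more, we obtain for small $|x|$,
$$
-VU\theta(x)\ge c\int_{4|x|}^{1/4}\tau(\rho)\frac{d\rho}\rho-C .
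$$
Letting $x\to0$, we conclude that $\o$ is $\log$-Dini.
\end{proof}

\section{Proof of Theorems \ref{lp} and \ref{a2}}

\begin{proof}[Proof of Theorem \ref{lp}]
For $p\le4$ the upper bound is trivial, so let $p\ge4$. Define
$$
M^\#u(x):=\sup_{\rho>0}\O_2\big(u;B(x,\rho)\big),\qquad
{\mathcal N}u(x):=\sup_{\rho>0}N_2\big(u;B(x,\rho)\big).
$$
Both operators are dominated by $CM_2$, so they are bounded on $L^p$ uniformly in $p\ge 4$.

Let $T$ be in the unit ball of $\CZ_\o$. For compactly supported $u$ and
$g\ge0$, Theorem~\ref{lerner} gives $\int|Tu|g\lesssim\int(M^\#u)(Mg)$. Since
$\|M\|_{L^{p'}}\lesssim p$, it follows that
\begin{equation}\label{fs}
\|Tu\|_{L^p}\lesssim p\,\|M^\#u\|_{L^p}.
\end{equation}
By density, this holds for all $u\in X$.

By \eqref{keya}, $M^\#(Tu)\lesssim{\mathcal N}u$. To estimate $N_2(Tu;B)$, apply
\eqref{keyb} with the ball $2^jB$ and $i=j$ to the terms with $j\le p$. Bound the
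remaining terms by the maximal function. In view of \eqref{lam}, this gives
$$
{\mathcal N}(Tu)\lesssim{\mathcal N}u+\La(p)M^\#u+\frac{\La(p)}pM_2(Tu).
$$
Combining this with \eqref{fs}, we arrive at
$$
\|M^\#(Tu)\|_{L^p}\lesssim\|{\mathcal N}u\|_{L^p},\qquad
\|{\mathcal N}(Tu)\|_{L^p}\lesssim\|{\mathcal N}u\|_{L^p}+\La(p)\|M^\#u\|_{L^p}.
$$
Suppose that $\|f\|_{L^p}=1$ and that $u_m$ is obtained from $f$ by applying $m$
operators. By induction,
$$
\|M^\#u_m\|_{L^p}\le C^{m+1}\La(p)^{\lfloor m/2\rfloor},\qquad
\|{\mathcal N}u_m\|_{L^p}\le C^{m+1}\La(p)^{\lceil m/2\rceil}.
$$
The upper bound follows from the case $m=k-1$ and \eqref{fs}. Taking $k$-th
roots gives the upper bound for the spectral radius.

For the lower bound, put $s:=n/p$. The substitution $F(\rho)\mapsto\rho^sF(\rho)$
identifies the radial functions in $L^p(\R^n)$ with $L^p(d\rho/\rho)$. It turns
$F\mapsto\beta\star F$ into convolution with $\beta(t)t^s$ on the multiplicative
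group, and similarly for $\gamma$. These two kernels are integrable. For large
$p$, their integrals satisfy
$$
\int_0^\infty\gamma(t)t^s\frac{dt}t=\frac{4^{-s}}s+O(1)\gtrsim p
$$
and
$$
-\int_0^\infty\beta(t)t^s\frac{dt}t=\int_0^{1/4}\o(t)(1-t^s)\frac{dt}t+O(s)
\ge\frac{c\La(p)-C}p .
$$
The $L^p$ norm of a convolution operator is at least the absolute value of the
integral of its kernel. Suppose that $\La(p)$ exceeds a large constant, which
forces $p$ to be large. Testing on functions $eF$ and using \eqref{mellin}, we get
$$
\|V(UV)^m\|_{L^p}\ge c^{m+1}p\,\La(p)^m .
$$
This is the required bound for $k=2m+1$. For $k=2m+2$, add a factor equal to the
identity. Since $(U+V)^{2m}=(VU)^m$ on radial functions, the spectral radius of
$U+V$ is at least $c\La(p)^{1/2}$.

If $\La(p)$ does not exceed that constant, it suffices to use the identity and,
for large $p$, the estimate $\|V\|_{L^p}\gtrsim p$.
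\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{a2}]
Let $f$ and $g$ be bounded and compactly supported, with
$\|f\|_{L^2(w)}=\|g\|_{L^2(w^{-1})}=1$. For a dyadic cube $Q$, set
$$
\Gamma_Qu:=\Big(\sum_{I\subset Q}|\av{u,\psi_I}|^2\frac{\chi_I}{|I|}\Big)^{1/2},
\qquad{\mathcal A}(f;Q):=\sum_{j\ge0}\o_j\av{|f|}_{2^jQ}.
$$
Let $\Gamma$ be the same square function with the sum taken over all $I$. Below,
$T$ is any operator in the unit ball of $\CZ_\o$.

\emph{Step 1. The operator $\Gamma T$ is of weak type $(1,1)$.} We repeat the
argument leading to \eqref{bad}, now with $E:=\bigcup_QC_1B_Q$ for a large
constant $C_1$. Since
$$
\int_{\R^n\setminus E}(\Gamma Tb)^2\le\sum_{I\not\subset E}|\av{Tb,\psi_I}|^2,
$$
it suffices to show that $|\av{Tb,h}|\lesssim\la|E|^{1/2}\|h\|_{L^2}$ for finite
sums $h=\sum_{I\not\subset E}h_I\psi_I$.

Only the cubes with $\ell(I)\ge\ell(Q)$ contribute to $h$ on $2B_Q$, and for them
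$|h_I|\lesssim|I|^{1/2}\inf_QMh$. Hence
$|\nabla h|\lesssim\ell(Q)^{-1}\inf_QMh$ on $2B_Q$. By \eqref{keyc} with $r=3/2$,
$$
\|T^*h\|_{L^\infty(Q)}\lesssim\inf_QM(T^*h)+\inf_QM_rh .
$$
This replaces \eqref{local}, and the rest of the argument is unchanged.

\emph{Step 2. A sparse bound with tails.} We claim that
\begin{equation}\label{level}
|\{x\in Q:\Gamma_Q(Tf)(x)>C{\mathcal A}(f;Q)\}|\le|Q|/8 .
\end{equation}
Let $B$ be the ball circumscribed about $c_0Q$. The contribution of $f\chi_{2B}$
is handled by Step 1. The function $T(f\chi_{\R^n\setminus2B})$ differs from a
constant on $B$ by at most $C{\mathcal A}(f;Q)$. Its contribution is therefore
handled by the inequalities of Bessel and Chebyshev. This proves \eqref{level}.

We now use a stopping time for localized square functions, as in \cite{BB18}.
Put $u:=T_2f$ and $v:=T_1^*g$, and fix a dyadic cube $Q_0$. Let $E\subset Q_0$ be
the union of the sets in \eqref{level} for $u$ and for $v$. The maximal dyadic
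cubes $Q'\subset Q_0$ with $|Q'\cap E|>|Q'|/2$ have total measure at most
$|Q_0|/2$. Summing over the cubes $I\subset Q_0$ that lie in no $Q'$, we get
$$
\sum_I|\av{u,\psi_I}\av{v,\psi_I}|\le2\int_{Q_0\setminus E}\Gamma_{Q_0}u\,\Gamma_{Q_0}v
\lesssim{\mathcal A}(f;Q_0){\mathcal A}(g;Q_0)|Q_0| .
$$
Iteration produces a $\frac12$-sparse family ${\mathcal S}$ of dyadic subcubes of
$Q_0$ such that
\begin{equation}\label{tails}
\sum_{I\subset Q_0}|\av{u,\psi_I}\av{v,\psi_I}|\lesssim
\sum_{i,j\ge0}\o_i\o_j\Sigma_{ij},\qquad
\Sigma_{ij}:=\sum_{Q\in{\mathcal S}}\av{|f|}_{2^iQ}\av{|g|}_{2^jQ}|Q| .
\end{equation}

\emph{Step 3. We have $\Sigma_{ij}\lesssim A\min(1+i+j,A)$.} The bound $A^2$
follows from $\Sigma_{ij}\lesssim\int(Mf)(Mg)$ and Buckley's theorem. The other
bound is a variant of the estimates for positive shifts in \cite{Le13,CR16}.

By symmetry, let $i\le j$. Write $Q^{(j)}$ for the $j$-th dyadic ancestor of $Q$,
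and set $f_Q:=\av{|f|}_{3Q}$ and $g_Q:=\av{|g|}_{3Q}$. Since
$2^jQ\subset3Q^{(j)}$,
$$
\Sigma_{ij}\lesssim\sum_{Q\in{\mathcal S}}f_{Q^{(i)}}\,g_{Q^{(j)}}|Q| .
$$
We build a family ${\mathcal F}$, starting from $Q_0^{(j)}$. The children of
$F\in{\mathcal F}$ are the maximal dyadic cubes $Q'\subsetneq F$ with
$f_{Q'}>Cf_F$ or $g_{Q'}>Cg_F$. For large $C$ this family is $\frac12$-sparse.
Say that a cube belongs to $F$ if $F$ is the smallest cube of ${\mathcal F}$
containing it.

Consider the cubes $Q\in{\mathcal S}$ for which $Q^{(j)}$ belongs to $F$. For all
of them, $g_{Q^{(j)}}\lesssim g_F$. Those for which $Q^{(i)}$ also belongs to $F$
contribute at most $Cf_Fg_F|F|$. For the others,
$Q^{(i)}\subset Q'\subsetneq Q^{(j)}$ with some child $Q'$ of $F$. Given $Q'$,
the side length of $Q$ takes at most $j$ values. For each of these values,
$$
\sum_Qf_{Q^{(i)}}|Q|\lesssim\int_{3Q'}|f|\lesssim f_F|Q'|,
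$$
by the maximality of $Q'$. Altogether,
$\Sigma_{ij}\lesssim(1+j)\sum_{F\in{\mathcal F}}f_Fg_F|F|$, and \eqref{spw}
completes this step.

By Step 3 and \eqref{lam}, the right-hand side of \eqref{tails} is at most
$CA\La(A)$. Apply this to the $2^n$ dyadic cubes of a given size with a vertex at
the origin, and let the size tend to infinity. We obtain
$|\av{T_1T_2f,g}|=|\av{u,v}|\lesssim A\La(A)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{a2}]
The weight $|x|^{s-n}$, for small $s>0$, has $A_2$ constant comparable to $1/s$.
The computation in the proof of Theorem~\ref{lp} shows that the norm of $V$ on
$L^2(|x|^{s-n})$ is at least $c/s$. Hence the supremum in Theorem~\ref{a2} is at
least $cA$, and we may assume that $\La(A)$ is large.

Let $D\ge16$ be an even integer. It suffices to find $T\in\CZ_\o$ and a weight
$w$ such that
$$
\|T\|_\o\lesssim1,\qquad[w]_{A_2}\lesssim D,\qquad
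\|TR_1\|_{L^2(w)}\gtrsim D\big(c\La(D)-C\big).
$$
We superpose $D$ copies of the periodic example at widely separated scales. This
way of separating scales goes back to Bourgain \cite{Bo83}; for its use in
weighted counterexamples, see \cite{KT21}.

\emph{Step 1. The operator.} Restrict the sum in \eqref{defP} to $m\le m_0$,
where $m_0$ is so large that \eqref{one} remains true for $3\le d\le D$. We keep
the notation $P$ and $\bP$ for the truncated operators.

Let $L>2^{m_0+3}$ be a power of two. Let $P_l$ be the operator with kernel
$L^{ln}K_P(L^lx,L^ly)$, where $K_P$ is the kernel of $P$, and set
$T:=\sum_{l=0}^{D-1}P_l$. Then $T1=T^*1=0$. The kernel of $T$ is a sum of kernels
living at the distinct dyadic scales $2^mL^{-l}$. So it satisfies the size
condition and \eqref{smooth} with a constant independent of $D$, $m_0$ and $L$.

The kernel $K_P$ is uniformly continuous, is supported in a strip around the
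diagonal, and has integral zero in each variable. By Schur's test, for $l\ne l'$,
$$
\|P_l^*P_{l'}\|_{L^2}+\|P_lP_{l'}^*\|_{L^2}\to0\qquad(L\to\infty).
$$
The Cotlar--Stein lemma now shows that $\|T\|_\o\lesssim1$ for all large $L$.

Let $\bP_l$ and ${\mathbf T}$ be the operators induced on $\T$. For bounded
functions $G_i$ on $\T$, write
$[G_0,\dots,G_{D-1}](t):=\prod_iG_i(L^it)$. As $L\to\infty$, the mean of this
product tends to $\prod_i\widehat G_i(0)$, and
\begin{equation}\label{sep}
\bP_l\bH[G_0,\dots,G_{D-1}]-
\big[G_0,\dots,G_{l-1},\bP\bH G_l,\widehat G_{l+1}(0),\dots,\widehat G_{D-1}(0)\big]
\to0
\end{equation}
in $L^2(\T)$.

Indeed, after approximating by Fej\'er means, it suffices to consider
$G_i(t)=\exp(2\pi\sqrt{-1}\,k_it)$. The claim about the mean is then clear. If
$k_i\ne0$ for some $i>l$, then \eqref{sep} follows from the uniform continuity of
$K_P$ and the Riemann--Lebesgue lemma. Suppose that $k_i=0$ for all $i>l$. The
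factors with $i<l$ are asymptotically constant at scale $L^{-l}$, so they can be
taken out of $\bP_l$. If $k_l\ne0$, then for large $L$ the operator $\bH$
multiplies the product by the same constant as it multiplies $G_l$. If $k_l=0$,
then both terms in \eqref{sep} tend to $0$, because $\bP1=0$.

\emph{Step 2. The weight.} Let $\nu$ be the $1$-periodic function given by
$$
\nu(t):=\max\Big(1,\frac1{D\max(|t-1/4|,2^{-D})}\Big),\qquad|t-1/4|\le1/2 .
$$
Then $\int_0^1\nu\lesssim1$ and $M\nu\lesssim D\nu$, so that
$[\nu]_{A_2}\lesssim D$. Also, $\nu=1$ outside $[3/16,5/16]+\Z$.

Set $E_0:=\R$ and $E_l:=\{t:L^it\in J+\Z\text{ for }0\le i<l\}$. The set $E_l$ has
density $4^{-l}$. It is a union of intervals $L^{-l}[a,a+1)$, $a\in\Z$, which we
call $l$-cells. Define
$$
w(t):=\frac{4^l}{\nu(L^lt)}\ \text{ on }E_l\setminus E_{l+1}\quad(0\le l<D),
\qquad w(t):=D4^D\ \text{ on }E_D .
$$
For every $l$-cell $\Delta\subset E_l$, where $0\le l\le D$, summation over the
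levels gives
\begin{equation}\label{cell}
\av w_\Delta\lesssim D4^l,\qquad\av{w^{-1}}_\Delta\lesssim4^{-l}.
\end{equation}
At the points of $\Delta$ within distance $|\Delta|/8$ of its endpoints, $w$
equals $4^l$, or $D4^D$ if $l=D$. Therefore \eqref{cell} also holds for every
subinterval of $\Delta$ that shares an endpoint with $\Delta$.

Let $I$ be any interval, and let $l$ be the largest index with $I\subset E_l$. If
$l=D$, then $w$ is constant on $I$. If $l<D$ and $I$ misses $E_{l+1}$, then
$\av w_I\av{w^{-1}}_I\le[\nu]_{A_2}$.

In the remaining case, $I\cap E_{l+1}$ is a union of intervals to which
\eqref{cell} applies with $l+1$ in place of $l$. On $I\setminus E_{l+1}$ we have
$w\le4^l$ and $w^{-1}=4^{-l}\nu(L^lt)$. The interval $L^lI$ meets $J+\Z$, and
$\nu=1$ within distance $1/16$ of this set, so $\av\nu_{L^lI}\lesssim1$. Thus
$\av w_I\lesssim D4^l$ and $\av{w^{-1}}_I\lesssim4^{-l}$.

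We have shown that $[w]_{A_2}\lesssim D$. The weight $w(x_1)$ on $\R^n$ has the
same $A_2$ constant.

\emph{Step 3. The test functions.} Put
$$
F:=\frac1D\sum_{d=D/2}^DF_d^+,\qquad F_*:=F\chi_{\T\setminus J}.
$$
Then $0\le F\lesssim\nu$ and $\int_0^1F\lesssim1$. In particular, $F\lesssim1$ on
$J$. The operator $\bP\bH$ maps $L^2(\T)$ into $L^\infty(\T)$ with norm at most
$C$. Hence, by \eqref{one},
\begin{equation}\label{gain}
\bP\bH F_*\ge c\La(D)-C\ \text{ on }J,\qquad|\bP\bH\chi_J|\lesssim1 .
\end{equation}
Define
$$
f:=\sum_{l=0}^{D-1}f_l,\qquad f_l(t):=\chi_{E_l}(t)F_*(L^lt),\qquad
g:=4^D\chi_{E_D}.
$$
The function $f_l$ is supported in $E_l\setminus E_{l+1}$, and so
$$
\int_0^1f^2w=D\int_0^1\frac{F_*^2}\nu\lesssim D,\qquad
\int_0^1\frac{g^2}w=\frac1D .
$$

Observe that $f_l=[\chi_J,\dots,\chi_J,F_*,1,\dots,1]$, with $F_*$ in position
$l$, and that $g=[4\chi_J,\dots,4\chi_J]$. By \eqref{sep},
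$$
\lim_{L\to\infty}\av{\bP_l\bH f_{l'},g}=
\begin{cases}
0,&l'<l,\\[2pt]
4\int_J\bP\bH F_*,&l'=l,\\[2pt]
4^{l-l'+2}\,\widehat F_*(0)\int_J\bP\bH\chi_J,&l'>l.
\end{cases}
$$
Summing over $l$ and $l'$ and using \eqref{gain}, we find that for large $L$,
$$
\av{{\mathbf T}\bH f,g}\ge D\big(c\La(D)-C\big).
$$

Fix such an $L$, and let $\e\to0$. By \eqref{tr1},
$$
\e^n\av{TR_1f^\e,g^\e}\to\|\eta\|_{L^2}^2\av{{\mathbf T}\bH f,g},
$$
while
$$
\e^n\|f^\e\|_{L^2(w)}\|g^\e\|_{L^2(w^{-1})}\to
\|\eta\|_{L^2}^2\Big(\int_0^1f^2w\int_0^1\frac{g^2}w\Big)^{1/2}\lesssim1 .
$$
This gives the required lower bound for $\|TR_1\|_{L^2(w)}$. Choosing $D$
comparable to a small multiple of $A$ finishes the proof.
\end{proof}

\end{document}
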